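# Two angular momenta determine a radial potential locally, but not globally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rundell and Sacks conjectured that a radial Schrödinger potential on a ball is determined by its Dirichlet spectra for any two distinct angular momenta. We prove the linearized and local forms of this conjecture for every pair of angular momenta. We disprove the global form, with counterexamples for every pair of opposite parity.

## 1. Introduction

For an integer $j\ge0$ and a real $q\in L^2=L^2(0,1)$, let

$$H_j(q)=-\frac{d^2}{dx^2}+V_j+q,\qquad V_j(x)=\frac{j(j+1)}{x^2},$$

with form domain $H^1_0=H^1_0(0,1)$. This is the part of the Dirichlet operator $-\Delta+q(|x|)$ on the unit ball of $\mathbb R^3$ with angular momentum $j$. Denote its eigenvalues by $\lambda_{j,n}(q)$, $n\ge1$, and its normalized eigenfunctions by $\psi_{j,n}$. For $q=0$ we write these as $k_{j,n}^2$ and $e_{j,n}$.

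The spectral measure of $H_j(q)$ is a sum of point masses. It determines $q$, but the positions of the masses alone do not [1, 6, 8]. Del Rio, Silva and Toloza [3] showed that adding a point mass takes the measure out of the class belonging to a given angular momentum. They noted that their method does not compare different angular momenta. The basic question about such a comparison is whether one can change the weights for one angular momentum without moving the masses for a second one.

**Conjecture** (Rundell and Sacks [7]). For $\ell\ne\ell'$, the spectra of $H_\ell(q)$ and $H_{\ell'}(q)$ determine $q$.

**Previous results.** Following work of Shubin Christ [9] on the pair $(0,1)$, Carlson and Shubin [2] proved that the joint isospectral sets are locally finite-dimensional when $\ell'-\ell$ is odd. Rundell and Sacks supported their conjecture by numerics and by solving the linearized problem for some small pairs. The strongest results are those of Gobin, Grébert, Helffer and Nicoleau [4]. They proved uniqueness near $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$. They also proved global uniqueness from infinitely many angular momenta satisfying a Müntz condition. See [5] for Dirac analogues.

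**New results.** Fix integers $0\le\ell<\ell'$ and put $d=\ell'-\ell$. Call two potentials *isospectral* if their spectra agree for both $\ell$ and $\ell'$.

**Theorem A** (linearized uniqueness, all pairs). *If $\zeta\in L^1(0,1)$ and $\int_0^1\zeta e_{j,n}^2=0$ for $j=\ell,\ell'$ and all $n$, then $\zeta=0$.*

**Theorem B** (local uniqueness, all pairs). *There is a neighbourhood of $0$ in $L^2$ in which no two distinct potentials are isospectral. If $d$ is odd, every point of an open dense subset of $L^2$ has such a neighbourhood.*

**Theorem C** (the global conjecture is false).

1. *If $d$ is odd, there are distinct isospectral potentials $p\in C_c^\infty(0,1)$ and $q\in L^2$.*
2. *If $d=1$, then for every $N$ there is a nonempty open subset of $L^2$ each of whose elements is isospectral to at least $N$ other potentials.*

We do not decide global uniqueness for the individual pairs with $d$ even.

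### Standard facts

Let $u_j(t)=\sqrt{\pi t/2}\,J_{j+1/2}(t)$, $v_j(t)=-\sqrt{\pi t/2}\,Y_{j+1/2}(t)$ and $h_j=v_j+iu_j$. Then $u_j'v_j-u_jv_j'=1$, and $h_j(t)$ is $(-i)^je^{it}$ times a polynomial in $1/t$ with constant term $1$. For $t>0$,

$$A_j(t):=1+2iu_j(t)h_j(t)=(-1)^je^{2it}+O\big((1+t)^{-1}\big).\tag{1}$$

The $k_{j,n}$ are the positive zeros of $u_j$. We have $e_{j,n}(x)=\sqrt2\,u_j(k_{j,n}x)/|u_j'(k_{j,n})|$ and $|u_j'(k_{j,n})|\to1$.

We use the following direct spectral theory [6, 8]. On bounded sets of potentials, $\lambda_{j,n}(q)=k_{j,n}^2+O(\|q\|)$ and $\psi_{j,n}^2=e_{j,n}^2+O(1/n)$ uniformly. The map

$$F(q)=\Big(\int q,\ \big(\lambda_{j,n}(q)-k_{j,n}^2-\textstyle\int q\big)_{j\in\{\ell,\ell'\},\,n\ge1}\Big)$$

is real analytic from $L^2$ to $\mathcal Y=\mathbb R\times l^2\times l^2$, and $F'(q)\zeta=\big(\int\zeta,\ \int\zeta(\psi_{j,n}^2-1)\big)$. In particular, $F'(q)-F'(0)$ is compact.

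We often use Bessel's inequality for exponentials with uniformly separated frequencies. We also use Hilbert's inequality: the map $f\mapsto\int_0^1|f(x)|(1+kx)^{-1}dx$ is bounded from $L^2$ to $L^2((0,\infty),dk)$, and to $l^2$ when $k\in\mathbb N$. We write $L^2_0$ for the functions in $L^2$ with mean zero.

## 2. A monotonicity formula and the proof of Theorem A

Let $P_j$ be the Legendre polynomials. For $0<y<1$ define

$$\sigma(x,y)=\frac1{2y}\Big(1+y^2-\frac{(1-y^2)^2}{4x^2}\Big),\qquad M_j(y)=\int_{(1-y)/2}^{(1+y)/2}P_j(\sigma(x,y))\,\zeta(x)\,dx .$$

On the interval of integration, $\sigma$ increases from $-1$ to $1$. For $\zeta\in L^1$, each $M_j$ is therefore bounded and locally absolutely continuous. By dominated convergence,

$$M_j(0+)=0,\qquad M_j(1-)=\int_0^1\zeta.\tag{2}$$

**Lemma 1.** *Let $g$ solve $-g''+V_jg=k^2g$ with $g(1)=0$ and $g'(1)=-1$. Then*

$$\int_0^1M_j(y)u_j(ky)\,dy=2\int_0^1\zeta(x)u_j(kx)g(x)\,dx.\tag{3}$$

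*In particular,*

$$k_{j,n}\,|\langle M_j,e_{j,n}\rangle|=\sqrt2\,\Big|\int_0^1\zeta e_{j,n}^2\Big|.\tag{4}$$

*Proof.* We use the classical Legendre representation of solutions of the radial wave equation. By density, assume $\zeta\in C_c^\infty(0,1)$. Put

$$K(t,y)=\int_{(t-y)/2}^{(t+y)/2}P_j(\sigma(x/t,y/t))\,\zeta(x)\,dx,\qquad 0<y<t\le1.$$

Set $S=(2x)^{-2}$, $T\mp R=(t\pm y)^{-2}$ and $Z(S)=2x^3\zeta(x)$. Then $\sigma=(T-S)/R$, and

$$K=R\int_{-1}^1P_j(\sigma)Z(T-R\sigma)\,d\sigma.$$

Since $\int_{-1}^1P_j(\sigma)e^{-i\omega\sigma}d\sigma=2(-i)^ju_j(\omega)/\omega$, Fourier inversion gives $K_{RR}-K_{TT}=V_j(R)K$. Moreover,

$$\partial_t^2-\partial_y^2=4(t^2-y^2)^{-3}(\partial_T^2-\partial_R^2),\qquad R=2ty(t^2-y^2)^{-2}.$$

Hence $K_{tt}-V_j(t)K=K_{yy}-V_j(y)K$.

The function $K$ is smooth up to $y=0$ and $y=t$, and vanishes for small $t$. It satisfies $K(t,0)=0$ and $K(t,t)=\int_0^t\zeta$. Integration by parts shows that $U(t)=\int_0^tK(t,y)u_j(ky)\,dy$ solves

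$$U''+(k^2-V_j)U=2\zeta(t)u_j(kt).$$

Duhamel's formula gives (3). At $k=k_{j,n}$ we have $g(x)=-u_j(kx)/(ku_j'(k))$, which gives (4). ∎

Define

$$r=\frac{2y}{(1-y^2)^2},\qquad w=\frac r{r'}=\frac{y(1-y^2)}{1+3y^2},\qquad \beta=\frac{3y+y^3}{1+3y^2}.$$

Direct computation gives $w\,\partial_y\sigma=\beta-\sigma$ and

$$\beta'=\frac{3(1-y^2)^2}{(1+3y^2)^2}>0.$$

The polynomial $P_{j+1}-P_{j-1}$ vanishes at $\pm1$ and has derivative $(2j+1)P_j$. Also $(2j+1)\sigma P_j=(j+1)P_{j+1}+jP_{j-1}$. Thus, for $j\ge1$,

$$w(M_{j+1}-M_{j-1})'=(2j+1)\beta M_j-(j+1)M_{j+1}-jM_{j-1}.\tag{5}$$

With $\zeta_\pm(y)=\zeta((1\pm y)/2)$, we similarly have

$$M_0'=\tfrac12(\zeta_++\zeta_-),\qquad M_1'+\frac{M_1-\beta M_0}{w}=\tfrac12(\zeta_+-\zeta_-).\tag{6}$$

The key observation is that (5) has a monotone energy.

**Lemma 2.** *Let $m_\ell,\dots,m_{\ell'}$ be real, locally absolutely continuous functions on $(0,1)$ that satisfy (5) for $\ell<j<\ell'$. Suppose that $m_\ell=m_{\ell'}=0$ and that every $m_j$ tends to zero at both endpoints. Then all $m_j$ vanish.*

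*Proof.* With sums over $\ell<j<\ell'$, put

$$\mathcal E=\beta\sum(2j+1)m_j^2-2\sum(j+1)m_jm_{j+1}.$$

By (5),

$$\mathcal E'=\beta'\sum(2j+1)m_j^2+2w\sum m_j'(m_{j+1}'-m_{j-1}').$$

The last sum is zero by telescoping. So $\mathcal E$ is nondecreasing, and it vanishes at both endpoints. Hence $\mathcal E'=0$, which forces every $m_j$ to vanish. ∎

**Proof of Theorem A.** We may take $\zeta$ real. By (4), $M_\ell=M_{\ell'}=0$. By (2), every $M_j$ then vanishes at both endpoints, so Lemma 2 gives $M_{\ell+1}=0$.

If $M_j=M_{j+1}=0$ and $j\ge1$, then (5) gives $M_{j-1}=Cr^j$. Boundedness at $y=1$ forces $C=0$. By descent, $M_0=M_1=0$, and (6) gives $\zeta=0$. ∎

## 3. Estimates for the linearized problem

For $\zeta\in L^2_0$, identity (4) and Hardy's inequality give

$$\|M_j\|_{H^1_0}^2\asymp\sum_n\Big|\int\zeta e_{j,n}^2\Big|^2,\qquad \|H_j(0)M_j\|^2\asymp\sum_nn^2\Big|\int\zeta e_{j,n}^2\Big|^2.\tag{7}$$

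The first sum is always finite. The second is finite exactly when $M_j\in\operatorname{dom}H_j(0)$.

For $I=(0,1)$, $(0,\frac12]$ or $[\frac12,1)$, let $\mathcal X(I)$ be the space of functions $X$ with $X',X/w\in L^2(I)$. Its elements tend to zero at those endpoints of $I$ that equal $0$ or $1$, and $\mathcal X(0,1)=H^1_0$. Note that $|w'|\le1$, $w'(0)=1$ and $w'(1)=-\frac12$.

The substitution $t=\log r$, $\tilde X=w^{-1/2}X$ identifies $\mathcal X(I)$ with $H^1$ of a line or half-line. It transforms

$$wX'=G(y)X+f\quad\text{into}\quad \partial_t\tilde X=\big(G-\tfrac12w'\big)\tilde X+w^{-1/2}f,\tag{8}$$

and $\|w^{-1/2}f\|_{L^2(dt)}=\|f/w\|_{L^2(dy)}$.

**Lemma 3.** *For every $j$, the map $\zeta\mapsto(M_j,M_{j+1})$ is an isomorphism from $L^2_0$ onto $H^1_0\times H^1_0$.*

*Proof.* For real $c$ with $|c|\ge1$, the function $c+w'/2$ has constant sign and modulus at least $1/2$. By (8), $X\mapsto X'+cX/w$ is an isomorphism $H^1_0\to L^2$. Hence (6) proves the case $j=0$. For $j\ge1$, equation (5) defines an automorphism $(M_{j-1},M_j)\mapsto(M_j,M_{j+1})$ of $H^1_0\times H^1_0$. ∎

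**Proposition 4.** *For every $d\ge1$ and $\zeta\in L^2_0$,*

$$\|\zeta\|^2\le C\sum_{j=\ell,\ell'}\sum_nn^2\Big|\int\zeta e_{j,n}^2\Big|^2.\tag{9}$$

*If $d$ is odd, (9) holds without the factor $n^2$, and $F'(0)$ is an injective Fredholm operator. If $d=1$, then $F'(0)$ is an isomorphism.*

*Proof.* The case $d=1$ is Lemma 3, so let $d\ge2$. Put $m_j=M_j$ for $\ell<j<\ell'$, and $m_\ell=m_{\ell'}=0$. Then (5) becomes

$$(\partial_t+j+1)m_{j+1}-(\partial_t-j)m_{j-1}-(2j+1)\beta m_j=f_j,\tag{10}$$

where

$$f_j=\delta_{j,\ell+1}\big(wM_\ell'-(\ell+1)M_\ell\big)-\delta_{j,\ell'-1}\big(wM_{\ell'}'+\ell'M_{\ell'}\big).$$

Let $\mathcal N$ be the norm of $(M_\ell,M_{\ell'})$ in $H^1_0\times H^1_0$ if $d$ is odd, and in $\operatorname{dom}H_\ell(0)\times\operatorname{dom}H_{\ell'}(0)$ if $d$ is even.

*Claim.* On each half-interval $I_\pm$, system (10) has a solution $m^\pm\in\mathcal X(I_\pm)$ that depends linearly on the data and has norm at most $C\mathcal N$. The homogeneous solutions form a finite-dimensional space.

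The claim implies the estimates, as follows. The differences $m-m^\pm$ are homogeneous solutions in $\mathcal X(I_\pm)$, and their jump at $1/2$ is $O(\mathcal N)$. By Lemma 2, the jump is an injective linear function on the finite-dimensional space of such pairs. Hence $\|m\|_{H^1_0}\le C\mathcal N$, and Lemma 3 gives $\|\zeta\|\le C\mathcal N$.

To prove the claim, we reduce (10) to the form (8) with a matrix $G$ smooth on $[0,1]$. We show that $G(0)$ has only integer eigenvalues and $G(1)$ only imaginary ones. Then the limits of $G-w'/2$ have no imaginary eigenvalues. The Fourier transform and a Neumann series give a bounded solution operator near $t=\pm\infty$, and the solutions extend to $y=1/2$.

*Odd $d$.* The matrix $\mathsf J$ multiplying $\partial_tm$ in (10) is skew-symmetric and invertible. So (10) has the form (8), with $\|f/w\|\le C\mathcal N$.

An eigenvector $m$ of $G(1)$ with eigenvalue $\rho$ satisfies

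$$\rho\langle\mathsf Jm,m\rangle=\sum_{j=\ell}^{\ell'-1}(j+1)|m_{j+1}-m_j|^2>0.\tag{11}$$

Therefore $\rho$ is imaginary. An eigenvector of $G(0)$ satisfies $(\rho+j+1)m_{j+1}=(\rho-j)m_{j-1}$. If $\rho\notin\mathbb Z$, the conditions $m_\ell=m_{\ell'}=0$ force $m=0$, because $\ell$ and $\ell'$ have opposite parity.

*Even $d$.* Elements $M$ of $\operatorname{dom}H_j(0)$ lie in $H^2\cap H^1_0$, by elliptic regularity in the ball and Hardy's inequality. If $j\ge1$, they also satisfy $M'(0)=0$. Since $w/\beta$ and $y/\beta$ are smooth and agree at $0$, we get $f/\beta\in H^1_0$ with norm at most $C\mathcal N$. This includes the case $\ell=0$.

Let $\mathsf O$ and $\mathsf E$ be the sets of indices $\ell<j<\ell'$ with $j-\ell$ odd and even, respectively. Put $n_j=m_j$ on $\mathsf O$, $n_j=m_j/\beta$ on $\mathsf E$, and $n_\ell=n_{\ell'}=0$. The function $\gamma=w\beta'/\beta$ is smooth, with $\gamma(0)=1$ and $\gamma(1)=0$. The system becomes

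$$\begin{aligned}(\partial_t+\gamma+j+1)n_{j+1}-(\partial_t+\gamma-j)n_{j-1}-(2j+1)n_j&=f_j/\beta&&(j\in\mathsf O),\\(\partial_t+j+1)n_{j+1}-(\partial_t-j)n_{j-1}-(2j+1)\beta^2n_j&=0&&(j\in\mathsf E).\end{aligned}$$

Summing the first line gives the constraint

$$\sum_{\mathsf E}(2j+1)n_j-\sum_{\mathsf O}(2j+1)n_j=\sum_{\mathsf O}f_j/\beta.$$

It expresses $n$, with constant coefficients, through $f/\beta$ and $X=(n_j,\ n_{j+1}-n_{j-1})_{j\in\mathsf E}$. The proper partial sums of the first line, together with the second line, form a system (8) for $X$. For $d=2$ only the constraint remains.

The eigenvalues of $G(1)$ again satisfy (11). Suppose that $G(0)$ has an eigenvalue $\rho\notin\mathbb Z$, and let $n\ne0$ be the corresponding vector. The second line reads

$$(\rho+j+1)n_{j+1}=(\rho-j)n_{j-1}\qquad(j\in\mathsf E).$$

So the $n_j$ with $j\in\mathsf O$ are either all zero or all nonzero. If they are all zero, the first line gives $n=0$. Otherwise, divide the $j$th equation of the first line by $n_j$ and sum over $\mathsf O$. For $i\in\mathsf E$, the coefficient of $n_i$ is

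$$\frac{\rho+i+1}{n_{i-1}}-\frac{\rho-i}{n_{i+1}}=0.$$

We obtain $\sum_{\mathsf O}(2j+1)=0$, a contradiction. This proves the claim.

Finally, let $d$ be odd and take arbitrary data $M_\ell,M_{\ell'}\in H^1_0$. If the $d-1$ linear conditions $m^+(\frac12)=m^-(\frac12)$ hold, then (10) has a solution in $H^1_0$. By Lemma 3 and its proof, the data then come from some $\zeta\in L^2_0$. So the range of $F'(0)$ has finite codimension. ∎

## 4. Proof of Theorem B

Estimate (9) loses one derivative. The next lemma recovers it.

**Lemma 5.** *Let $p,q$ lie in a bounded subset of $L^2$, and suppose that $H_j(p)$ and $H_j(q)$ have the same spectrum. Put $\zeta=q-p$ and $\epsilon=\|p\|+\|q\|$. Then $\int\zeta=0$ and*

$$\sum_nn^2\Big|\int\zeta e_{j,n}^2\Big|^2\le C\epsilon^2\|\zeta\|^2.$$

*Proof.* Drop the index $j$. Put $k=k_n$ and $c_n=\lambda_n(p)-k^2=O(\epsilon)$. The $n$th eigenfunction for $p$ is proportional to the solution of

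$$\varphi_p(x)=u(kx)+\frac1k\int_0^x\big[u(kx)v(kt)-v(kx)u(kt)\big](p(t)-c_n)\varphi_p(t)\,dt.$$

With $\vartheta(t)=t/(1+t)$, we have $|u|\le C\vartheta^{j+1}$ and $|v|\le C\vartheta^{-j}$. Hence the $m$th term of the iteration is bounded by $C(C\epsilon/k)^m/m!$. Green's identity gives $\int\zeta\varphi_p\varphi_q=0$, so

$$-k\int\zeta(x)u(kx)^2dx=\iint_{t<x}\zeta(x)\big(p(t)+q(t)-2c_n\big)\Gamma\,dt\,dx+O(\epsilon\|\zeta\|/n),$$

where $\Gamma=u(kx)^2(uv)(kt)-(uv)(kx)u(kt)^2$.

By (1), $\Gamma$ is a fixed linear combination of $\sin2kx$, $\sin2kt$ and $\sin2k(x-t)$, up to an error $O((1+kt)^{-1})$. Bessel's and Hilbert's inequalities show that, for any $f\in L^2$, the sequence $\iint\zeta(x)f(t)\Gamma$ has $l^2$ norm at most $C\|\zeta\|\|f\|$. Taking $f=p+q$ and $f=1$ proves the estimate. Finally, $\int\zeta=\lim_n\int\zeta e_n^2=0$. ∎

For isospectral $p$ and $q$, Lemma 5 and (9) give $\|q-p\|\le C\epsilon\|q-p\|$. Thus $p=q$ when $\epsilon$ is small.

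Now let $d$ be odd, and let $\Lambda$ be a bounded left inverse of $F'(0)$. For each $q$, the family $\Lambda F'(tq)$ is analytic in $t\in\mathbb R$. It differs from the identity by compact operators, and equals the identity at $t=0$. By the analytic Fredholm theorem it is invertible outside a discrete set of $t$. So $F'$ is bounded below on an open dense set. Near each point of that set, $F$ is bi-Lipschitz. This proves Theorem B. ∎

## 5. Transparent wells

From now on $d$ is odd, $j\in\{\ell,\ell'\}$, and $W=V_{\ell'}-V_\ell$.

The idea behind Theorem C is as follows. A deep reflectionless well at a point $a$ creates one low eigenvalue in each spectrum, and these two eigenvalues differ by about $W(a)$. Its effect on the other eigenvalues is almost independent of $a$. With several wells, the spectra do not record which low eigenvalues belong to the same well. We change this pairing and then correct the remaining errors exactly.

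### Notation

Fix $J\ge1$. A *configuration* is a vector $z=(E_i,E_i')_{i=1}^J$ such that

$$E_i'-E_i=W(a_i),\qquad 0<a_1<\dots<a_J<1.$$

Configurations form an open convex subset of $\mathbb R^{2J}$. We call $z$ *simple* if the $E_i$ are distinct and the $E_i'$ are distinct.

Write $\tau=\tanh$ and $s=\operatorname{sech}^2$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For large $\kappa$ put

$$\delta=\kappa^{-1/2},\qquad I_i=[a_i-\delta,a_i+\delta],\qquad \chi_i(x)=\chi\Big(\frac{x-a_i}\delta\Big),\qquad \kappa_i=\sqrt{\kappa^2+V_\ell(a_i)-E_i},$$

and define

$$Q=Q_z=\sum_iS_i,\qquad S_i(x)=-2\kappa_i^2\,s(\kappa_i(x-a_i))\,\chi_i(x).$$

Let $N_z$ be the $2J$-dimensional span of the functions $s(\kappa(x-a_i))1_{I_i}$ and $s'(\kappa(x-a_i))1_{I_i}$.

Define $T:L^2\to\mathcal Y$ by deleting the first $J$ terms of both sequences in $F$. Thus the $(j,n)$ component of $T$ is the $(j,J+n)$ component of $F$.

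All estimates below are for $\kappa\to\infty$. They are uniform for $z$ in compact sets of configurations, or of simple configurations where simplicity is assumed.

### Solutions

For real $k$ put

$$B=\frac{k+i\kappa}{k-i\kappa},\qquad b(x)=\frac{k+i\kappa\tau(\kappa x)}{k-i\kappa}=\frac{1-\tau(\kappa x)}2+B\,\frac{1+\tau(\kappa x)}2.$$

The function $e^{ikx}b(x)$ is the classical Jost solution for the potential $-2\kappa^2s(\kappa x)$. We have $|B|=1$ and $|b|^2=1-\kappa^2s(\kappa x)/(k^2+\kappa^2)$.

Let $\mathcal P(x,k)=B^{i-1}b(x-a_i)$ on $I_i$. Outside the wells, let $\mathcal P=B^m$, where $m$ is the number of wells to the left of $x$.

Let $f$ solve $-f''+(V_j+Q)f=k^2f$, with $f=h_j(kx)$ to the left of $I_1$. Then $\varphi=\operatorname{Im}f$ is the regular solution. For $k\ge\frac12$,

$$f(x,k)=h_j(kx)\mathcal P(x,k)+O(\varepsilon(k)),\qquad \varepsilon(k)=\frac\delta k+\frac\kappa{k^2+\kappa^2}.\tag{12}$$

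Note that $\varepsilon(k)\le C/k$ and $\|\varepsilon\|_{L^2(1/2,\infty)}\to0$.

To prove (12), use variation of constants on $I_i$ to write $h_j(kx)=\alpha e^{ikx}+\tilde\alpha e^{-ikx}$. The coefficients are constant up to $O(\delta/k)$, and $\tilde\alpha=O(1/k)$. Expand $f$ in the same way in the basis formed by $e^{ikx}b(x-a_i)$ and its conjugate. This basis is bounded, and its Wronskian has modulus $2k$. The remaining potential $V_j+Q+2\kappa^2s(\kappa(x-a_i))$ has $L^1(I_i)$ norm $O(\delta)$.

Suppose that $(f,f'/k)=B^{i-1}(h_j,h_j')(kx)+O(\varepsilon)$ at the left end of $I_i$. Then the coefficients of $f$ are $B^{i-1}(\alpha,\tilde\alpha)+O(\varepsilon)$ throughout $I_i$. Since $\tilde\alpha(b-\bar b)=O(\kappa/(k^2+\kappa^2))$, this gives (12) on $I_i$. It also gives the same Cauchy data, with one more factor $B$, at the right end. Between wells, the transfer matrices for $(f,f'/k)$ are bounded. Induction on $i$ proves (12).

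**Lemma 6.** *For large $\kappa$ the following hold.*

*(a) Exactly $J$ eigenvalues of $H_j(Q)$ are at most $1$. The numbers $\mu_n=\lambda_{j,J+n}(Q)^{1/2}$ satisfy $\mu_{n+1}-\mu_n\ge c>0$.*

*(b) With $\mathcal P=\mathcal P(x,\mu_n)$, the functions $\rho_n=\psi_{j,J+n}^2$ satisfy*

$$\rho_n=|\mathcal P|^2-(-1)^j\operatorname{Re}\big(e^{2i\mu_nx}\mathcal P^2\big)+O\big((1+\mu_nx)^{-1}\big).\tag{13}$$

*For fixed $n$, $\rho_n-e_{j,n}^2\prod_i\tau(\kappa(x-a_i))^2\to0$ uniformly in $x$.*

*(c) On an $L^2$ ball of fixed radius about $Q$, the derivative $T'$ is bounded and Lipschitz uniformly in $\kappa$, and $\lambda_{j,J+1}>0$.*

*Proof.* (a) By (12), $\varphi(x,1)=u_j(x)\prod_i(-\tau(\kappa(x-a_i)))+O(\delta)$, and $\varphi=u_j$ to the left of $I_1$. Since $u_j>0$ on $(0,1]$, the function $\varphi(\cdot,1)$ changes sign across each well. Its zeros in $(0,1]$ lie where some $\tau(\kappa(x-a_i))$ is $O(\delta)$. At such points, the variation of constants formula above gives $\varphi'=(-1)^i\kappa(u_j(a_i)+o(1))$. So each well contains exactly one zero, and Sturm's oscillation theorem gives the count.

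For fixed $x$, the function $\varphi(x,\cdot)$ is entire, even or odd, and of exponential type at most $1$. By (12) it is uniformly bounded for real $|k|\ge\frac12$. Bernstein's inequality gives

$$\sup_{\mathbb R}|\varphi|\le\sup_{|k|\ge1/2}|\varphi|+\tfrac12\sup_{\mathbb R}|\varphi|.$$

Consequently,

$$|\varphi(x,k)|+|\partial_k\varphi(x,k)|\le Ce^{|\operatorname{Im}k|}.\tag{14}$$

The functions $\varphi(\cdot,\mu_n)$ are orthogonal. Their norms are bounded below, since they equal $u_j(\mu_nx)$ to the left of $I_1$. So (14) forces the $\mu_n$ to be uniformly separated.

(b) We have $\int_0^Xu_j^2=X/2+O(1)$ and $\int(1-|\mathcal P|^2)\,dx=O(1/k)$. Also, $\mathcal P$ has uniformly bounded variation in $x$. Hence (12) gives $\|\varphi(\cdot,k)\|^2=\frac12+O(1/k)$, and (13) follows.

By (12) and (14), $\varphi(1,k)\to(-1)^Ju_j(k)$ locally uniformly in $\mathbb C$. Hurwitz's theorem gives $\mu_n\to k_{j,n}$. Then (12) gives the limit of $\rho_n$.

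(c) First we bound $T'(Q)$ using (13). On each well, $\mathcal P^2$ is a quadratic polynomial in $\tau(\kappa(x-a_i))$ with bounded coefficients, and between wells it is constant. So Bessel's inequality handles the oscillating term. Hilbert's inequality handles the remainder. For the first term,

$$\sum_n\big\|1-|\mathcal P(\cdot,\mu_n)|^2\big\|^2\le\frac C\kappa\sum_n\frac{\kappa^4}{(\kappa^2+\mu_n^2)^2}\le C.$$

By min–max, with one test function in each well, the first $J$ eigenvalues are below $-\kappa^2/2$. Their eigenfunctions satisfy $\|\psi\|_\infty^2\le2\|\psi'\|\le C\kappa$. Consider the circle $|\lambda-\mu_n^2|=c'\mu_n$, with $c'$ small. By the eigenfunction expansion, the resolvent kernel on this circle is bounded by $C\log(2+\mu_n)/\mu_n$. By a Neumann series, the same bound holds for all $q$ in a ball of fixed radius about $Q$. Integrating the resolvent identity over the circle gives, on this ball,

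$$\big\|\psi_{j,J+n}^2(q)-\psi_{j,J+n}^2(\tilde q)\big\|_\infty\le C\,\frac{\log^2(2+\mu_n)}{\mu_n}\,\|q-\tilde q\|.$$

These coefficients are uniformly square summable. Also, $\lambda_{j,J+1}$ stays inside the first circle, so it stays positive. ∎

**Lemma 7.** *Let $z$ be simple. Suppose either that $\zeta\perp N_z$ and $\|\zeta\|=O(1/\kappa)$, or that $\|\zeta\|\le\kappa^{-2}$. Then the first $J$ eigenvalues of $H_\ell(Q+\zeta)$ and $H_{\ell'}(Q+\zeta)$ are, in some order,*

$$-\kappa^2+E_i+O(1/\kappa)\qquad\text{and}\qquad-\kappa^2+E_i'+O(1/\kappa),$$

*respectively. The corresponding eigenfunctions are $\pm\sqrt{\kappa/2}\,\operatorname{sech}(\kappa(x-a_i))+o(1)$ in $L^2$.*

*Proof.* Let $\phi_i$ be the normalization of $\chi_i\operatorname{sech}(\kappa_i(x-a_i))$. Put

$$R_i=\big(H_j(Q+\zeta)+\kappa_i^2-V_j(a_i)\big)\phi_i.$$

Up to an exponentially small error, $R_i=(V_j-V_j(a_i)+\zeta)\phi_i$. Hence $\|R_i\|=O(\kappa^{-1/2})$. Since $\phi_i^2$ lies within $o(1)$ of $N_z$, we also have $\langle R_i,\phi_i\rangle=O(1/\kappa)$.

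The $J$ numbers $-\kappa_i^2+V_j(a_i)$ are uniformly separated, and each is within $O(\kappa^{-1/2})$ of an eigenvalue. By Lemma 6(c), there are no other negative eigenvalues. The spectral theorem now shows that $\phi_i$ is close to the corresponding eigenfunction. It also shows that the eigenvalue differs from the Rayleigh quotient of $\phi_i$ by $O(\|R_i\|^2)$. ∎

## 6. Two uniform estimates

We need one fact about a single well on the line. Let

$$L\zeta=\zeta''+4(\tau\zeta)'+4\tau^2\zeta=(\partial+2\tau)^2\zeta+2s\zeta.$$

For $\kappa=1$, integration by parts gives

$$\int_{\mathbb R}\zeta\,e^{2ikx}b^2\,dx=-\frac1{4(k-i)^2}\int_{\mathbb R}(L\zeta)\,e^{2ikx}dx.\tag{15}$$

The operator $L:L^2(\mathbb R)\to H^{-2}(\mathbb R)$ is Fredholm, because $\tau(\pm\infty)\neq0$ and multiplication by $s$ is compact. Since $L(s\phi)=s(\phi''+2s\phi)$, its kernel is spanned by $s'$ and

$$G_0=2s+xs'.$$

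Here $s'$ is odd, $G_0$ is even, and $\langle G_0,s\rangle=2$. Therefore

$$\|\zeta\|\le C\big(\|L\zeta\|_{H^{-2}}+|\langle\zeta,s\rangle|+|\langle\zeta,s'\rangle|\big).\tag{16}$$

**Proposition 8.** *For simple $z$ and large $\kappa$, we have $\|T'(Q_z)\zeta\|\ge c\|\zeta\|$ for all $\zeta\perp N_z$, with $c>0$ independent of $\kappa$.*

*Proof.* Suppose not. Take a sequence with $\kappa\to\infty$, convergent $z$, and unit vectors $\zeta\perp N_z$ such that $T'(Q)\zeta\to0$. We suppress the sequence index and pass to subsequences freely.

The mean of $\zeta$ tends to zero, so we may subtract it. Then $\int\zeta=0$, $\|\zeta\|\to1$, $T'(Q)\zeta\to0$, and the projection of $\zeta$ on $N_z$ tends to zero. By Lemma 6(b), every weak limit of $\zeta$ is orthogonal to all $e_{j,n}^2$. Theorem A gives $\zeta\rightharpoonup0$. We will show that $\|\zeta\|\to0$.

*Step 1: passage to continuous frequencies.* The solution with $g(1)=0$ and $g'(1)=-1$ is $g(x)=k^{-1}\operatorname{Im}\big(f(1)\overline{f(x)}\big)$. The diagonal Green's function is $\varphi g/\varphi(1,k)$. Hence, with $c_{j,n}=\int\zeta\psi_{j,n}^2$,

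$$\mathcal D_j(k):=k\int_0^1\zeta\varphi g\,dx=\varphi(1,k)\sum_n\frac{k\,c_{j,n}}{\lambda_{j,n}(Q)-k^2}.$$

We claim that $\mathcal D_j\to0$ in $L^2(\mathbb R)$.

For $n\le J$, Lemma 7 and the bound $\|\psi_{j,n}\|_\infty\le C\kappa^{1/2}$ show that $\psi_{j,n}^2$ lies within $o(\kappa^{1/2})$ of $N_z$. So $c_{j,n}=o(\kappa^{1/2})$. These terms contribute $o(1)$, because $\|k/(k^2+\kappa^2)\|_{L^2}=O(\kappa^{-1/2})$.

The remaining coefficients tend to zero in $l^2$. By partial fractions, Bessel's inequality and (14), their contribution tends to zero in $L^2(\mathbb R+i)$. Its partial sums lie in the Paley–Wiener space of type $1$, on which the norms of $L^2(\mathbb R+i)$ and $L^2(\mathbb R)$ are equivalent. This proves the claim.

*Step 2: localization.* By the pigeonhole principle, choose $\eta$ in a fixed compact interval of small positive numbers so that $\zeta$ has norm $o(1)$ on $[\eta,\eta+\delta]\cup[1-\eta-\delta,1-\eta]$. Between each pair of consecutive wells, choose another interval of length $\delta$ on which $\zeta$ has norm $o(1)$. Removing these intervals leaves $[0,\eta]$, $[1-\eta,1]$ and one interval around each well. Let $\zeta_L$, $\zeta_R$ and $\zeta_i$ be the corresponding restrictions of $\zeta$. We may assume that the cut points converge, so each of these tends weakly to zero.

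Since $\int\zeta=0$,

$$2\mathcal D_j=\operatorname{Re}\Big[\overline{f(1)}\int_0^1\zeta\,(f^2-|f|^2+1)\,dx\Big].$$

Insert (12). On $[0,\eta]$ the kernel is exactly $A_j(kx)$. On $[\eta,1]$ it is $(-1)^je^{2ikx}\mathcal P^2+(1-|\mathcal P|^2)+O(1/k)$. Also, $f(1)=(-i)^je^{ik}B^J+O(1/k)$.

The remainders contribute $O(1/k)$. For each fixed $k$ their kernels converge in $L^2(dx)$, so their contribution tends to zero pointwise, and hence in $L^2(\frac12,\infty)$. The term $1-|\mathcal P|^2$ lies in $N_z$ and contributes $o(\kappa^{-1/2})\kappa^2/(k^2+\kappa^2)$, which is $o(1)$ in $L^2$. The removed intervals contribute $o(1)$ by Plancherel's theorem. We obtain

$$\operatorname{Re}\Big[(-i)^je^{-ik}B^{-J}\Big(Y_j^L+B^{2J}Y^R+\sum_{m=1}^JB^{2m-2}Y^m\Big)\Big]\to0\tag{17}$$

in $L^2(\frac12,\infty)$, where

$$Y_j^L=(-1)^j\!\int\zeta_LA_j(kx)\,dx,\qquad Y^R=\int\zeta_Re^{2ikx}dx,\qquad Y^m=\int\zeta_me^{2ikx}b(x-a_m)^2dx.$$

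Each $Y$ satisfies $Y(-k)=\overline{Y(k)}$, is bounded, and tends to zero pointwise. So (17) holds in $L^2(\mathbb R)$.

*Step 3: separation of the pieces.* Omitting the factor $(-i)^j$, write the $J+2$ terms in the square brackets of (17) as $\int R(y)e^{iky}dy$, with real functions $R_j^L$, $R^R$ and $R^m$. Then (17) says that their sum $R$ satisfies

$$R(y)+(-1)^jR(-y)\to0\quad\text{in }L^2(\mathbb R).\tag{18}$$

Up to $o(1)$ in $L^2$, each of these functions is supported within $\delta/2$ of the image of its $x$-interval under $y=2x-1$. This follows from three facts:

- The function $A_j$ is entire, with $|A_j(t)|\le C(1+|e^{2it}|)$. By (1), Hilbert's inequality and the Paley–Wiener theorem, $Y_j^L=\int_0^\eta\zeta^\sharp e^{2ikx}dx$ for some $\zeta^\sharp$ with $\|\zeta^\sharp\|\le C$.
- The function $b^2$ is a polynomial in $B$ whose coefficients are bounded functions of $x$.
- Multiplication by $B^{\pm1}$ corresponds to the identity minus convolution with $2\kappa e^{-\kappa|y|}$ restricted to a half-line, and $\kappa\delta\to\infty$.

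Restrict (18) to $|y|<1-2\eta-\delta$. Only the $R^m$ remain, and they do not depend on $j$. Since $\ell$ and $\ell'$ have opposite parity, both the even and the odd part of $\sum R^m$ tend to zero. The supports are disjoint up to $o(1)$, so each $Y^m\to0$ in $L^2$. Rescaling by $\kappa$ and applying (15) and (16) gives $\|\zeta_m\|\to0$.

Now restrict (18) to $y<0$. This gives $R_j^L(y)+(-1)^jR^R(-y)\to0$, that is,

$$B^{-J}\big[e^{-ik}Y_j^L+(-1)^je^{ik}\overline{Y^R}\big]\to0\quad\text{in }L^2(\mathbb R).$$

The unimodular factor $B^{-J}$ can be dropped. Hence

$$\operatorname{Re}\big[(-i)^je^{-ik}(Y_j^L+Y^R)\big]\to0.$$

Let $\zeta^\circ$ be $\zeta_L+\zeta_R$ minus its mean, which is $o(1)$. The computation of Step 2 for the zero potential identifies the last expression, up to $o(1)$, with $2\mathcal D_j$ for $Q=0$ and $\zeta^\circ$. By (3), this is $k\int M_j(y)u_j(ky)\,dy$, where the $M_j$ are now the moments of $\zeta^\circ$. Plancherel's theorem for the Hankel transform gives $\|M_j\|_{H^1_0}\to0$ for $j=\ell,\ell'$. Proposition 4 gives $\|\zeta^\circ\|\to0$.

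Thus $\|\zeta\|\to0$, a contradiction. ∎

**Proposition 9.** *For configurations $z$ and $\tilde z$,*

$$\|T(Q_{\tilde z})-T(Q_z)\|\le C\kappa^{-1/2}|\tilde z-z|.\tag{19}$$

*If $\sum\tilde E_i=\sum E_i$ and $\sum\tilde E_i'=\sum E_i'$, then in $\mathcal Y$*

$$\kappa\big(T(Q_{\tilde z})-T(Q_z)\big)\to\Xi:=\Big(0,\ \Big(-2\sum_i\int_{a_i}^{\tilde a_i}V_j'\,(e_{j,n}^2-1)\,dx\Big)_{j,n}\Big).\tag{20}$$

*Proof.* Write $\lambda=\mu^2=\mu_n^2$, $\rho=\rho_n$, and

$$\langle G\rangle_i=\kappa\int G(\kappa(x-a_i))\,\chi_i\,\rho\,dx.$$

On $I_i$, the squared eigenfunction satisfies

$$\rho'''=4(V_j+S_i-\lambda)\rho'+2(V_j+S_i)'\rho.$$

The well satisfies the stationary KdV equation $S_i'''=6S_iS_i'+4\kappa_i^2S_i'$, up to an exponentially small error. Multiply the equation for $\rho$ by $S_i$ and integrate by parts. This gives

$$\big(\lambda+\kappa_i^2-V_j(a_i)\big)\int S_i'\rho=\int\Big[(V_j-V_j(a_i))S_i'+\tfrac12V_j'S_i\Big]\rho+o(1).$$

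Since $\partial_{a_i}\lambda=-\int S_i'\rho$, Taylor expansion of $V_j$ yields, uniformly in $n$,

$$(\kappa^2+\mu^2)\,\partial_{a_i}\lambda=\kappa V_j'(a_i)\langle G_1\rangle_i+O(1),\qquad G_1=s+2xs'.\tag{21}$$

We also have $\partial_{a_i}\int Q=0$ and

$$\partial_{\kappa_i}S_i=-2\kappa\,G_0(\kappa(x-a_i))\chi_i+o(1)\quad\text{in }L^2.\tag{22}$$

By (21), (22) and Lemma 6, $\|\partial_{a_i}T\|=O(\kappa^{-1/2})$ and $\|\partial_{\kappa_i}T\|=O(\kappa^{1/2})$. Let a dot denote differentiation along the segment from $z$ to $\tilde z$. Both $\dot a_i$ and $\kappa\dot\kappa_i$ are $O(|\tilde z-z|)$, which proves (19).

Under the additional hypothesis, $\sum V_j(a_i)$ and $\sum\kappa_i^2$ are constant along the segment, because $V_j$ is a multiple of $W$. Hence

$$\sum_iV_j'(a_i)\dot a_i=0,\qquad\sum_i\kappa\dot\kappa_i=O(\kappa^{-2}).\tag{23}$$

Up to $o(1)$ in $\mathcal Y$, the vector $\kappa\dot T$ therefore has first component zero and $(j,n)$ component

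$$\frac{\kappa^2}{\kappa^2+\mu^2}\sum_iV_j'(a_i)\dot a_i\langle G_1\rangle_i-2\sum_i\kappa\dot\kappa_i\big(\langle G_0\rangle_i-\langle G_0\rangle_1\big).\tag{24}$$

We claim that the integral of (24) along the segment is $O(1/n)$, uniformly in $\kappa$. By (13), for $G=G_0$ or $G_1$,

$$\langle G\rangle_m=\alpha_G(\mu)+\operatorname{Re}\big(\alpha_{G,m}(\mu)e^{2i\mu a_m}\big)+O(1/\mu).$$

The coefficients are independent of $z$, uniformly bounded, and uniformly Lipschitz in $\mu$. The term $\alpha_G$ does not depend on $m$, so it cancels from both sums in (24).

Without the cutoff, $\alpha_{G_0,m}$ would vanish, by (15) and $LG_0=0$. Integrating the exponentially small cutoff remainder by parts gives $\alpha_{G_0,m}=O(1/\mu)$.

Along the segment, $\mu$ varies by $O(1/\mu)$. We may therefore freeze it in the remaining terms at a cost $O(1/\mu)$. Their integrals are then bounded multiples of $\int_{a_m}^{\tilde a_m}V_j'(a)e^{2i\mu a}da=O(1/\mu)$. Since $\mu\ge cn$, the claim follows.

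By dominated convergence in $l^2$, it remains to compute the limit for fixed $n$. Lemma 6(b) gives $\langle G\rangle_i\to e_{j,n}(a_i)^2\int G\tau^2$. Using $\int s=2$ and $\int s^2=\frac43$, we find $\int G_0\tau^2=0$ and $\int G_1\tau^2=-2$. Together with (23), this gives (20). ∎

## 7. Proof of Theorem C

Let $\mathcal C=(\operatorname{ran}F'(0))^\perp\subset\mathcal Y$, and let $\Pi$ be the orthogonal projection onto $\mathcal C$. By Proposition 4, $D=\dim\mathcal C$ is finite, and $D=0$ when $d=1$.

**Step 1: a uniformly invertible operator.** For $\omega\in\mathcal C$, Lemma 6(b) and (c) give $T'(Q_z)^*\omega\to F'(0)^*\omega=0$. Thus

$$\|\Pi T'(Q_z)\|\to0.\tag{25}$$

The operator $F'(Q_z)$ has index $-D$, so $T'(Q_z)$ has index $2J-D$. Consequently

$$(1-\Pi)T'(Q_z):N_z^\perp\to\mathcal C^\perp\tag{26}$$

has index zero. For simple $z$, Proposition 8 and (25) show that it is invertible, with uniformly bounded inverse.

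**Step 2: the finite-dimensional obstruction.** For $\omega=(\omega_0,(\omega_{j,n}))\in\mathcal C$, put

$$Z_j^\omega=\sum_n\omega_{j,n}(e_{j,n}^2-1)\in L^2_0.$$

Then $\omega_0+Z_\ell^\omega+Z_{\ell'}^\omega=0$, so $\omega_0=0$ and $Z_{\ell'}^\omega=-Z_\ell^\omega$. By Lemma 3 and (4), each map $\zeta\mapsto(\int\zeta e_{j,n}^2)_n$ sends $L^2_0$ onto $l^2$. Hence, for $\omega\ne0$, the function $Z_\ell^\omega$ is nonzero. As it has mean zero, it is not constant.

Define a locally integrable function $\Psi:(W(1),\infty)\to\mathcal C$ by $\langle\omega,\Psi(W(x))\rangle=2Z_\ell^\omega(x)$. The essential range of $\Psi$ lies in no proper affine subspace of $\mathcal C$. The vector in (20) satisfies

$$\Pi\Xi=\sum_i\int_{W(a_i)}^{W(\tilde a_i)}\Psi(\nu)\,d\nu.$$

Take $J=D+3$. Choose Lebesgue points $\nu_1>\dots>\nu_J$ of $\Psi$ that are linearly independent over $\mathbb Q$ and whose values $\Psi(\nu_i)$ affinely span $\mathcal C$. This is possible because the points can be chosen one at a time from sets of positive measure.

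Choose a $D$-dimensional subspace $\mathcal Z\subset\{\theta\in\mathbb R^J:\sum\theta_i=0\}$ on which $\theta\mapsto\sum\theta_i\Psi(\nu_i)$ is an isomorphism onto $\mathcal C$. The continuous map

$$\Theta(\theta)=\sum_i\int_{\nu_i}^{\nu_i+\theta_i}\Psi(\nu)\,d\nu$$

is differentiable at $0\in\mathcal Z$, with invertible derivative. Fix a small closed ball $\mathcal B\subset\mathcal Z$ about $0$ on which $\Theta$ has Brouwer degree $\pm1$. If $D=0$, simply take $\theta=0$.

**Step 3: two pairings of the same levels.** Read indices modulo $J$. For $\theta\in\mathcal B$, choose numbers $t_i$, linear in $\theta$, with $t_{i-2}-t_{i-1}=\theta_i$. Put

$$E_i=-\nu_i-\nu_{i+1}+t_i,\qquad E_i'=-\nu_{i+1}+t_i,$$

and define

$$z(\theta)=(E_i,E_i')_i,\qquad\tilde z(\theta)=(E_{i-1},E_{i-2}')_i.$$

The wells of these two configurations satisfy $W(a_i)=\nu_i$ and $W(\tilde a_i)=\nu_i+\theta_i$. Both configurations are simple if $\mathcal B$ is small. They have the same sets of levels, so (20) applies, with $\Pi\Xi=\Theta(\theta)$.

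**Step 4: exact correction.** Let $p=Q_{z(\theta)}$, and let $\xi\in\mathbb R^{2J}$ with $|\xi|\le1$. Put $\hat z=\tilde z(\theta)+\kappa^{-3/4}\xi$. By Proposition 9,

$$T(Q_{\hat z})-T(p)=\kappa^{-1}\Xi+o(\kappa^{-1}),$$

uniformly in $(\theta,\xi)$. By (26), Lemma 6(c) and the contraction principle, there is $\zeta\perp N_{\hat z}$ with $\|\zeta\|=O(1/\kappa)$ such that $q=Q_{\hat z}+\zeta$ satisfies

$$(1-\Pi)\big(T(q)-T(p)\big)=0.$$

This $\zeta$ depends continuously on $(\theta,\xi)$. By (25) and Lemma 6(c),

$$\kappa\,\Pi\big(T(q)-T(p)\big)=\Theta(\theta)+o(1).$$

Let $\Delta\in\mathbb R^{2J}$ be the vector of differences between the $2J$ low eigenvalues of $q$ and the corresponding ones of $p$, listed in the order of the coordinates of $\tilde z$. Lemma 7 gives

$$\kappa^{3/4}\Delta=\xi+O(\kappa^{-1/4}).$$

Thus the continuous map

$$(\theta,\xi)\mapsto\big(\kappa\,\Pi(T(q)-T(p)),\ \kappa^{3/4}\Delta\big)$$

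converges uniformly on $\mathcal B\times\{|\xi|\le1\}$ to $(\Theta(\theta),\xi)$, which has nonzero degree. For large $\kappa$ it therefore has a zero. At that zero, all eigenvalues of $p$ and $q$ agree for both angular momenta.

By Lemma 7, the eigenfunction of $H_\ell$ with eigenvalue near $-\kappa^2+E_i$ concentrates at the $i$th well for $p$, and at the $(i+1)$st well for $q$. Hence $p\ne q$. Since $p\in C_c^\infty(0,1)$, part 1 is proved.

**Step 5: consecutive angular momenta.** Let $d=1$, so that $\Pi=0$. Take $J$ with $J!>N$. Choose numbers $E_1,\dots,E_J$ and $E_1',\dots,E_J'$ such that the $J^2$ differences $E_m'-E_i$ are distinct and exceed $W(1)$. Each of the $J!$ pairings of these two lists, ordered by position, is a simple configuration.

Fix one such configuration $z$, and let $p$ be any potential with $\|p-Q_z\|<\kappa^{-2}$. Then $T(p)=T(Q_z)+O(\kappa^{-2})$, and Lemma 7 applies to $p$. For large $\kappa$, Step 4 therefore applies, uniformly in $p$, with $\tilde z$ equal to any of the pairings. It produces $J!$ potentials isospectral to $p$.

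Two different pairings place some level $E_i$ at different positions, so these potentials are distinct by Lemma 7. At least $N$ of them differ from $p$. This proves part 2. ∎

**Remark.** For the pair $(0,1)$, both potentials in part 1 are continuous on $[0,1]$. Indeed, by Lemma 5 and (7), the moments $M_0,M_1$ of $q-p$ lie in $H^2\cap H^1_0$, with $M_1'(0)=0$. Then (6) gives $q-p\in H^1(0,1)$.
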